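\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\Ain}{\hat A^{\rm in}}
\newcommand{\Aout}{\hat A^{\rm out}}
\newcommand{\Aind}{\hat A^{{\rm in}\dag}}
\newcommand{\Op}{\hat{\mathcal O}}

\begin{document}

\title{Exact quantum transduction and backaction-free cooling via shaped parametric drives in bad-cavity optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity that does not resolve the mechanical sidebands adds amplified vacuum noise to optomechanical cooling and transduction. Parametric driving is known to reduce this noise, but the existing transducer scheme removes it only with infinite injected squeezing. We show that driving both cavities parametrically removes it exactly, at any linewidth, with no injected squeezing, feedback or weak-coupling approximation. We give a necessary and sufficient condition for exact conversion and solve it in closed form, both for a monochromatic signal and for wave packets of general shape. Exact conversion is possible precisely when each parametric drive may exceed half its cavity's linewidth. With constant drives the thermal noise can be lowered to $4\bar n/Q$ quanta, which is optimal in the bad-cavity limit. The same construction gives a cooling pulse with no residual backaction.
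\end{abstract}

\maketitle

\textit{Introduction--}
A mechanical oscillator coupled to two cavities can convert quantum states between microwaves and light \cite{RMP,Safavi,Andrews}. The conversion is clean when the cavity linewidths $\kappa$ lie far below the mechanical frequency $\Omega$. Otherwise the two-mode-squeezing part of the coupling amplifies vacuum fluctuations. This noise contaminates the converted signal \cite{Arnold} and limits cavity cooling \cite{Marquardt,WilsonRae}.

Lau and Clerk showed that a parametric (two-photon) drive (PD) can cancel the backaction at one frequency \cite{LC}. Related cooling schemes appear in Refs.~\cite{Asjad,Gan,Sengupta}. In the transducer of Ref.~\cite{LC}, the input cavity has a PD and squeezed vacuum is injected at the output. The remaining noise is proportional to $e^{-2s}$, where $s$ is the injected squeezing, so it never vanishes. Their cooling scheme also leaves some backaction at finite coupling.

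Other approaches have their own restrictions. Periodic modulation of the pumps leaves unwanted scattering amplitudes of size $\kappa/4\Omega$ \cite{Chen}. Measurement-based or coherent feedback allows transfer through a bad cavity \cite{Navarathna,Foreman}, but the transducer of Ref.~\cite{Foreman} needs an efficient loop and is treated at weak coupling with a resolved microwave cavity. A pulsed swap requires three successive interactions with the light \cite{Bennett}. One or two PDs have also been used to relax impedance matching in electro-optic converters, whose coupling is already of beam-splitter form \cite{Zhong}.

Here we show that the three-mode transducer can be made free of electromagnetic noise with classical drives alone. Two observations lead to this result. First, the output cavity needs the \emph{time reverse} of the drive used at the input. Second, a shaped PD can cancel the two-mode squeezing at every instant for a chosen wave packet. We borrow inverse design and time reversal from rotating-wave photon transfer \cite{Cirac,Gorshkov}, and the use of a linear invariant from the theory of driven oscillators \cite{Lewis,STA}. Unlike Refs.~\cite{Cirac,Gorshkov}, we keep all counter-rotating terms.

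\textit{Optomechanics with shaped parametric drives--}
We consider cavities $\hat a_1$ (input) and $\hat a_2$ (output), and a mechanical mode $\hat b=(\hat q+i\hat p)/\sqrt2$. The linearized Langevin equations are
\begin{align}
\dot{\hat a}_j&=-\Big(i\Delta_j+\frac{\kappa_j}{2}\Big)\hat a_j-i\lambda_j\hat a_j^\dag-iG_j\hat q+\sqrt{\kappa_j}\Ain_j,\nonumber\\
\dot{\hat q}&=\Omega\hat p,\label{eq:LE}\\
\dot{\hat p}&=-\Omega\hat q-\sum_j\big(G_j^*\hat a_j+G_j\hat a_j^\dag\big)+\xi,\nonumber
\end{align}
with $\Aout_j=\sqrt{\kappa_j}\hat a_j-\Ain_j$. The controls are the real detunings $\Delta_j(t)$, the complex PD amplitudes $\lambda_j(t)$ and the complex pump-enhanced couplings $G_j(t)$. The detunings include the shift due to the mean mechanical displacement. Our $G_j$ is $\sqrt2$ times that of Ref.~\cite{LC}.

The thermal force obeys $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$. We take the usual limit of small mechanical damping $\gamma$ at fixed heating rate $D=\gamma\bar n$, so that $D/\Omega=\bar n/Q$. Finite $\gamma$ is treated in the Supplementary Material (SM). We call bounded continuous drives \emph{stable} if the propagator of Eq.~(\ref{eq:LE}) obeys $\|\Phi(t,t')\|\le c\,e^{-r(t-t')}$ for $t\ge t'$ and some $c,r>0$. All second moments are then bounded.

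Our strategy is to follow one operator that contains no cavity creation operator,
\begin{equation}\label{eq:O}
\Op(t)=\alpha_1\hat a_1+\alpha_2\hat a_2+\mu\hat p-\dot\mu\,\hat q/\Omega .
\end{equation}
In the equation for $\hat a_2$, we eliminate $\Ain_2$ in favor of $\Aout_2$, which reverses the sign of its damping. Set $\sigma_1=1$ and $\sigma_2=-1$. The coefficients of $\hat a_j$, $\hat a_j^\dag$ and $\hat q$ in $d\Op/dt$ vanish when, respectively,
\begin{subequations}\label{eq:cond}
\begin{align}
\dot\alpha_j&=(i\Delta_j+\sigma_j\kappa_j/2)\alpha_j+G_j^*\mu,\label{eq:ca}\\
\lambda_j\alpha_j&=iG_j\mu,\label{eq:cb}\\
\ddot\mu+\Omega^2\mu&=-i\Omega\,(G_1\alpha_1+G_2\alpha_2).\label{eq:cc}
\end{align}
\end{subequations}
The coefficient of $\hat p$ vanishes identically. With $u\equiv\sqrt{\kappa_1}\alpha_1$ and $v\equiv\sqrt{\kappa_2}\alpha_2$, what remains is
\begin{equation}\label{eq:dO}
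d\Op/dt=u\Ain_1-v\Aout_2+\mu\xi .
\end{equation}
Equation~(\ref{eq:cb}) is the cancellation condition: the PD removes the $\hat a_j^\dag$ term that the mechanical coupling would generate.

Equations~(\ref{eq:cond}) can be solved for the drives. Choose nonvanishing envelopes $u,v$, write $I_j=|\alpha_j|^2$, and define
\begin{equation}\label{eq:N}
N(t)=\int_{-\infty}^t\big(|u|^2-|v|^2\big)dt'-I_1-I_2 .
\end{equation}
Choose any $\rho(t)>0$ and set $\mu=\rho e^{i\theta}$ with $\dot\theta=\Omega N/2\rho^2$. Then choose real functions $\delta_j(t)$ such that
\begin{equation}\label{eq:R}
\delta_1I_1+\delta_2I_2=R\equiv\big[\rho\ddot\rho+(\Omega^2-\dot\theta^2)\rho^2\big]/\Omega .
\end{equation}
With $k_j\equiv\dot I_j/2I_j-\sigma_j\kappa_j/2-i\delta_j$, the drives are
\begin{equation}\label{eq:drives}
\begin{gathered}
\Delta_j=\delta_j+\partial_t\arg\alpha_j,\qquad G_j=(k_j\alpha_j/\mu)^*,\\
\lambda_j=iG_j\mu/\alpha_j .
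\end{gathered}
\end{equation}
If a cavity cannot be tuned, one holds $\Delta_j$ fixed, and the first relation prescribes the chirp of its packet.

\textit{Backaction-free cooling--}
We first keep only cavity 1, and set $G_2=v=0$. Take $\kappa_1>\Omega$ and
\begin{equation}\label{eq:coolpulse}
|u|^2=\Omega y(1-y),\quad \rho^2=\frac{1-y^2}{2},\quad y=\frac1{1+e^{\Omega t}} .
\end{equation}
The resulting drives are bounded, and the coupling switches off at late times. There $\Op\to-ie^{i\theta}\hat b$. For $D=0$, Eq.~(\ref{eq:dO}) therefore gives
\begin{equation}
-ie^{i\theta}\hat b(t)\;\longrightarrow\;\int u\Ain_1dt' .
\end{equation}
The oscillator takes on the state of the incoming packet, whatever its own earlier state. A vacuum input leaves it exactly in the ground state, even though the coupling is not weak.

Thermal noise favors stopping the pulse at a finite time. For $t\ge0$ and $D\le\Omega$, the phonon number obeys (see SM)
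\begin{equation}\label{eq:coolbound}
\sqrt{n(t)}\le\sqrt{D(t+2/\Omega)}+c\sqrt{1+Dt}\;e^{-\Omega t/2},
\end{equation}
where $c$ depends only on $\kappa_1/\Omega$. Stopping at $\Omega t=\ln(Q/\bar n)$ gives, as $\bar n/Q\to0$,
\begin{equation}
n\le[1+o(1)]\,\frac{\bar n}{Q}\ln\frac{Q}{\bar n}.
\end{equation}
The optimum for a constant PD in a bad cavity is $n\simeq\sqrt{\bar n/Q}$ \cite{Gan}. Our lower value holds at the end of a pulse, not in a steady state. Other pulsed schemes also cool transiently \cite{Vanner,Bennett}, but they need to detect or recirculate the light. Here the division of $\kappa_1$ between internal and external loss is irrelevant.

\textit{Exact transduction--}
We now use both cavities and take $u,v$ to be normalized. We call the conversion \emph{exact} if
\begin{equation}\label{eq:exact}
\int v\Aout_2dt=\int u\Ain_1dt+\int\mu\xi\,dt .
\end{equation}
The efficiency is then unity, and nothing but the thermal force is added. The added noise \cite{Caves,LC} is
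\begin{equation}\label{eq:S}
S=2D\int|\mu|^2dt .
\end{equation}
For stable drives, \emph{the conversion is exact if and only if Eqs.~(\ref{eq:cond}) hold with $\alpha_j$, $\mu$ and $\dot\mu$ vanishing as $t\to\pm\infty$}. Sufficiency follows by integrating Eq.~(\ref{eq:dO}). Necessity is proved in the SM.

This criterion fixes the resources needed. Equations~(\ref{eq:ca}) and (\ref{eq:cb}) imply
\begin{equation}
\sigma_j\dot I_j\ge(\kappa_j-2|\lambda_j|)\,I_j .
\end{equation}
If $|\lambda_j|\le\kappa_j/2$ at all times, then $I_j$ is monotonic and cannot describe a normalized packet. Exact conversion thus requires
\begin{equation}\label{eq:threshold}
\sup_t|\lambda_j(t)|>\kappa_j/2\qquad\text{for both } j=1,2 .
\end{equation}
In particular, no pulse shaping makes a transducer with a single PD exact. Finite injected squeezing cannot help, since it leaves every unwanted field operator with positive variance. The threshold is sharp: for any bounds $\Lambda_j>\kappa_j/2$, the SM gives stable exact protocols with $|\lambda_j|\le\Lambda_j$.

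Consider next constant drives, with real $G_j\ne0$, and a signal at frequency $\omega$ from the pump. All coefficients in Eq.~(\ref{eq:O}) are then proportional to $e^{i\omega t}$, and Eqs.~(\ref{eq:cond}) reduce to
\begin{subequations}\label{eq:cw}
\begin{align}
\lambda_1&=\Delta_1-\omega-i\kappa_1/2,\label{eq:cw1}\\
\lambda_2&=\Delta_2-\omega+i\kappa_2/2,\label{eq:cw2}\\
\Omega^2-\omega^2&=\Omega\,\big(G_1^2/\lambda_1+G_2^2/\lambda_2\big).\label{eq:cw3}
\end{align}
\end{subequations}
Equation~(\ref{eq:cw1}) is the condition of Ref.~\cite{LC}, which stops the lower input sideband from driving the oscillator. Equation~(\ref{eq:cw2}) is its time reverse, which stops the oscillator from radiating into the lower output sideband. Equation~(\ref{eq:cw3}) is an exact resonance and impedance-matching condition. Together they give
\begin{equation}
\Aout_2[\omega]=e^{i\phi}\Ain_1[\omega]+\text{thermal noise},
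\end{equation}
with a known phase $\phi$. Conjugating both $\lambda_j$ reverses the direction of conversion.

A simple solution is
\begin{equation}\label{eq:simple}
\begin{gathered}
\Delta_j=\omega+\kappa_j/2,\qquad\lambda_j=\kappa_j(1-i\sigma_j)/2,\\
G_j^2=g\kappa_j/\Omega,\qquad\omega=\sqrt{\Omega^2-2g}.
\end{gathered}
\end{equation}
It is stable for all $\kappa_j$ when $0<g\le\Omega^2/4$, and its noise is $S=D\Omega/g$. Here $g/\omega$ is the optical damping rate due to either cavity. The choice $g=\Omega^2/4$ gives
\begin{equation}
S=4\bar n/Q
\end{equation}
for every linewidth. Conversely, if $\kappa_{\min}\equiv\min_j\kappa_j\ge2\Omega$, every stable exact transducer with constant drives obeys
\begin{equation}\label{eq:floor}
S>\frac{4\bar n}{Q}\Big(1-\frac{\sqrt2\,\Omega}{\kappa_{\min}}\Big).
\end{equation}
The constant $4$ is therefore optimal in the bad-cavity limit. Both statements follow from an exact stability criterion derived in the SM.

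Constant drives are exact at one frequency only. Shaped drives are exact for an entire packet. We call normalized envelopes $u,v$ \emph{regular} if they are nowhere zero, twice continuously differentiable, have bounded instantaneous frequencies, and have tails
\begin{equation}\label{eq:tails}
\begin{aligned}
t\to-\infty:&\quad|u|^2\sim e^{2\epsilon t},&|v|^2&\sim e^{2\epsilon't},\\
t\to+\infty:&\quad|u|^2\sim e^{-2\epsilon't},&|v|^2&\sim e^{-2\epsilon t}.
\end{aligned}
\end{equation}
Here $0<\epsilon<\epsilon'$ and $\epsilon<\min(\Omega,\kappa_1/2,\kappa_2/2)$. The notation $f\sim e^{xt}$ means that $fe^{-xt}$ has a positive limit and that its first two derivatives tend to zero. The shapes are otherwise arbitrary.

\emph{Every regular pair can be converted exactly by stable drives of the form (\ref{eq:drives}), and $S$ can be made arbitrarily small.} The proof in the SM constrains $\rho$ only in the tails. One may therefore shrink $S=2D\int\rho^2dt$ below the bound (\ref{eq:floor}), at the price of stronger drives.

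As an example, let $T=\tanh\epsilon t$ and
\begin{equation}\label{eq:example}
|u|^2=\frac\epsilon2(1-T^2)(1-T),\quad|v|^2=\frac\epsilon2(1-T^2)(1+T).
\end{equation}
Take $\rho^2=\Omega N/2\omega$ and $\delta_1/\kappa_1=\delta_2/\kappa_2$. With $\epsilon=\Omega/4$ and $\omega=2\Omega/3$, the drives are stable for all $\kappa_j\ge\Omega$. Each packet has an rms duration below half a mechanical period, and $S<6\bar n/Q$. In the bad-cavity limit the drives satisfy $|\lambda_j|<1.06\,\kappa_j$ and $|G_j|^2<0.75\,\Omega\kappa_j$. Neither the duration nor the noise bound worsens as the linewidths grow.

Internal cavity loss does not spoil the cancellation. If fractions $\eta_j$ of the linewidths are due to the waveguides, the channel becomes a pure loss of transmissivity $\eta_1\eta_2$, plus the thermal term $\sqrt{\eta_2}\int\mu\xi\,dt$. The vacuum entering through the loss ports is not amplified into the signal mode.

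The scheme has costs. It needs a PD on the optical cavity, as Eq.~(\ref{eq:threshold}) shows any exact protocol in this model must. A given set of drives is exact for one temporal mode only, and the other output modes are noisy. With constant drives, the output cavity alone would emit $(\kappa_2/2\omega)^2$ quanta per mode at the signal frequency, and these are removed by interference. Mode selection and drive calibration therefore become more demanding as $\kappa_2/\Omega$ grows.

\textit{Conclusion--}
Within linearized optomechanics, unresolved sidebands need not add any noise to a transduced mode. We have characterized the drives that achieve this, constructed them for general wave packets, and found the PD strength they require. With one cavity, the same drives prepare the mechanical ground state without residual backaction. The best performance with bounded couplings and imperfect controls remains to be determined.

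\onecolumngrid
\section{Supplementary Material}

\subsection{Stability with constant drives}

Take constant drives with real $G_j$. Eliminating the cavity phase quadratures from the noise-free Eq.~(\ref{eq:LE}) gives, for $X_j=a_j+a_j^\dag$,
\begin{equation}
\ddot X_j+\kappa_j\dot X_j+K_jX_j=-2G_j(\Delta_j-\mathrm{Re}\,\lambda_j)q,\qquad
\ddot q+\Omega^2q=-\Omega\sum_jG_jX_j .
\end{equation}
Here and below,
\begin{equation}\label{eq:KC}
K_j=\Delta_j^2+\kappa_j^2/4-|\lambda_j|^2,\qquad
C_j=2\Omega G_j^2(\Delta_j-\mathrm{Re}\,\lambda_j),\qquad
d_j(s)=s^2+\kappa_js+K_j .
\end{equation}
The characteristic polynomial is $P=d_1d_2M$, with $M(s)=s^2+\Omega^2-\sum_jC_j/d_j(s)$. We claim that for $C_1,C_2>0$ the system is stable if and only if
\begin{equation}\label{eq:stab}
K_1>0,\qquad K_2>0,\qquad C_1/K_1+C_2/K_2<\Omega^2 ,
\end{equation}
and that it is not stable if $C_1,C_2<0$ or $C_1=C_2=0$.

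By the argument principle, stability holds exactly when $P$ has no imaginary root and $\arg P(i\nu)$ increases by $3\pi$ as $\nu$ runs from $0$ to $\infty$. For $\nu>0$,
\begin{equation}
\mathrm{Im}\,d_j(i\nu)=\kappa_j\nu,\qquad
\mathrm{Im}\,M(i\nu)=\sum_j\frac{C_j\kappa_j\nu}{|d_j(i\nu)|^2}.
\end{equation}
If $C_j>0$, all three factors stay in the upper half plane, and each argument tends to $\pi$. The total increase is $3\pi$ only if each starts at argument zero. Together with $P(0)\ne0$, this is Eq.~(\ref{eq:stab}). If $C_j<0$, then $M$ stays in the lower half plane and its argument tends to $-\pi$, so the total increase is at most $2\pi$. If both $C_j$ vanish, $\pm i\Omega$ are roots.

\subsection{Necessity of Eqs.~(\ref{eq:cond})}

Let $\hat{\bm x}$ be the vector of the six system operators, and write $\hat a_2=\bm e^{\rm T}\hat{\bm x}$. For stable drives and square-integrable $v$, define the row vector
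\begin{equation}
\bm c(t)=\sqrt{\kappa_2}\int_t^\infty v(t')\,\bm e^{\rm T}\Phi(t',t)\,dt'.
\end{equation}
The exponential bound on $\Phi$ makes $\bm c$ square integrable and vanishing at $t\to\pm\infty$. It solves the adjoint equation, so $d(\bm c\hat{\bm x})/dt$ equals $-\sqrt{\kappa_2}\,v\hat a_2$ plus input terms. Write
\begin{equation}
\bm c\hat{\bm x}=\sum_j(\alpha_j\hat a_j+\tilde\alpha_j\hat a_j^\dag)+\mu\hat p+\tilde\mu\hat q .
\end{equation}
Integrating over all times and using $\Aout_2=\sqrt{\kappa_2}\hat a_2-\Ain_2$ gives
\begin{equation}
\int v\Aout_2dt=\int\Big[\sum_j\sqrt{\kappa_j}\big(\alpha_j\Ain_j+\tilde\alpha_j\Aind_j\big)-v\Ain_2+\mu\xi\Big]dt .
\end{equation}
The input fields are linearly independent. Equation~(\ref{eq:exact}) therefore forces $\tilde\alpha_j=0$, $\sqrt{\kappa_1}\alpha_1=u$ and $\sqrt{\kappa_2}\alpha_2=v$. With these values, the $\hat p$ component of the adjoint equation reads $\tilde\mu=-\dot\mu/\Omega$, and its other components are Eqs.~(\ref{eq:cond}).

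For constant drives, the same calculation with $v\propto e^{i\omega t}$ yields one row of the scattering matrix. It shows that Eqs.~(\ref{eq:cond}) are necessary and sufficient there too.

Finally, where $G_j\ne0$, Eq.~(\ref{eq:cb}) gives $G_j^*\mu=-i\lambda_j(G_j^*/G_j)\alpha_j$. Where $G_j=0$, this term vanishes. Equation~(\ref{eq:ca}) is thus a scalar first-order equation fixed by the drives, so at most one temporal mode is converted exactly.

\subsection{Verification of the drives in Eq.~(\ref{eq:drives})}

Equation~(\ref{eq:cb}) holds by definition. Since $\dot\alpha_j/\alpha_j=\dot I_j/2I_j+i\partial_t\arg\alpha_j$, we have
\begin{equation}
\dot\alpha_j-(i\Delta_j+\sigma_j\kappa_j/2)\alpha_j=k_j\alpha_j=G_j^*\mu ,
\end{equation}
which is Eq.~(\ref{eq:ca}). Multiplying the two sides of Eq.~(\ref{eq:cc}) by $\mu^*$ gives
\begin{align}
\mu^*(\ddot\mu+\Omega^2\mu)&=\Omega R+i\,\partial_t(\rho^2\dot\theta)=\Omega R+i\Omega\dot N/2,\\
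-i\Omega\sum_jk_j^*I_j&=\Omega\sum_j\delta_jI_j+\frac{i\Omega}{2}\sum_j\big(\sigma_j\kappa_jI_j-\dot I_j\big).
\end{align}
These agree by Eqs.~(\ref{eq:N}) and (\ref{eq:R}).

\subsection{Constant drives and the thermal bound, Eq.~(\ref{eq:floor})}

Let $\alpha_j,\mu\propto e^{i\omega t}$. Substituting $G_j\mu=-i\lambda_j\alpha_j$ into Eq.~(\ref{eq:ca}) gives Eqs.~(\ref{eq:cw1}) and (\ref{eq:cw2}). Substituting $\alpha_j=iG_j\mu/\lambda_j$ into Eq.~(\ref{eq:cc}) gives Eq.~(\ref{eq:cw3}), whose imaginary part says that $|u|=|v|$. With $\beta_j=2(\Delta_j-\omega)/\kappa_j$, the general solution is
\begin{equation}
\lambda_j=\frac{\kappa_j}{2}(\beta_j-i\sigma_j),\qquad
G_j^2=\frac{g\kappa_j}{2\Omega}(1+\beta_j^2),\qquad
\Omega^2=\omega^2+g(\beta_1+\beta_2),\qquad g>0 .
\end{equation}
Its added noise is $S=2D|\mu/u|^2=D\Omega/g$.

Equation~(\ref{eq:KC}) now gives $C_j=g\omega\kappa_j(1+\beta_j^2)$ and $K_j=\omega\kappa_j(\beta_j+e_j)$, where $e_j=\omega/\kappa_j$. The solution is therefore stable exactly when
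\begin{equation}\label{eq:cwstab}
\omega>0,\qquad\beta_j>-e_j,\qquad g\sum_j\frac{1+\beta_j^2}{\beta_j+e_j}<\Omega^2 .
\end{equation}
For $\beta_j=1$ the sum is below $4$, which proves the stability of Eq.~(\ref{eq:simple}).

For the lower bound, the identity $1+\beta^2-2(1-e)(\beta+e)=(\beta-1+e)^2+e^2$ shows that each term of the sum is at least $2(1-e_j)$. Hence
\begin{equation}
S>\frac{4D}{\Omega}\Big(1-\frac{\omega}{\kappa_{\min}}\Big).
\end{equation}
It remains to bound $\omega$. Suppose $\omega>\Omega$. Then $-2\omega/\kappa_{\min}<\beta_1+\beta_2<0$, so $g>(\omega^2-\Omega^2)\kappa_{\min}/2\omega$. At least one $\beta_j$ is negative, and its term in Eq.~(\ref{eq:cwstab}) exceeds $\kappa_{\min}/\omega$. Thus $1-\Omega^2/\omega^2<2\Omega^2/\kappa_{\min}^2\le1/2$, so $\omega<\sqrt2\,\Omega$. This proves Eq.~(\ref{eq:floor}).

The conjugate reflection amplitude of the uncoupled output cavity has modulus $\kappa_2|\lambda_2|/|d_2(-i\omega)|=\kappa_2/2\omega$, as used in the main text.

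\subsection{Stable drives for every regular pair}

We use a standard fact. If a continuous dynamical matrix converges to a stable constant matrix at each end of the time axis, its propagator decays exponentially. Indeed, a quadratic Lyapunov function of each limit decays at a uniform rate far enough into that tail, and the finite interval between the tails contributes a bounded factor.

In each tail of Eq.~(\ref{eq:tails}), call the cavity with rate $\epsilon$ strong and the one with rate $\epsilon'$ weak. The strong cavity is 1 at early times and 2 at late times. Since $u$ and $v$ have equal norms, in both tails
\begin{equation}
N/I_{\rm s}\to(\kappa_{\rm s}-2\epsilon)/2\epsilon>0,\qquad I_{\rm w}/I_{\rm s}\to0 .
\end{equation}
Fix $0<\omega\le\sqrt{\Omega^2-\epsilon^2}$. Let $\rho$ be any positive, twice continuously differentiable function with $\rho^2=\Omega N/2\omega$ at large $|t|$. There $\dot\theta=\omega$ and $\ddot\rho/\rho\to\epsilon^2$, and both $\mu$ and $\dot\mu$ vanish exponentially.

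In each tail, set $\delta_{\rm w}$ to a constant and solve Eq.~(\ref{eq:R}) for $\delta_{\rm s}$. Because that equation is linear, the two choices can be joined continuously in between. The limits are
\begin{equation}\label{eq:limits}
\frac{\Omega I_{\rm s}}{\rho^2}\to\frac{4\omega\epsilon}{\kappa_{\rm s}-2\epsilon},\qquad
\delta_{\rm s}\to\frac{(\kappa_{\rm s}-2\epsilon)(\Omega^2-\omega^2+\epsilon^2)}{4\omega\epsilon},\qquad
|\mathrm{Re}\,k_{\rm s}|\to\frac{\kappa_{\rm s}}2-\epsilon,\qquad
|\mathrm{Re}\,k_{\rm w}|\to\frac{\kappa_{\rm w}}2+\epsilon'.
\end{equation}

Now rotate each cavity, $\hat a_j\to e^{i(\arg\alpha_j-\theta)}\hat a_j$. The drives become
\begin{equation}\label{eq:frame}
\Delta_j=\delta_j+\dot\theta,\qquad\lambda_j=ik_j^*,\qquad G_j=k_j^*|\alpha_j|/\rho .
\end{equation}
They converge in both tails, so they are bounded. In each limit the weak cavity decouples, and it is stable if
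\begin{equation}\label{eq:weak}
K_{\rm w}=\omega^2+2\omega\delta_{\rm w}-\kappa_{\rm w}\epsilon'-\epsilon'^2>0 .
\end{equation}
This holds when the constant $\delta_{\rm w}$ is large enough.

For the strong cavity, a further constant rotation makes $G_{\rm s}$ real and $\lambda_{\rm s}=ik_{\rm s}$. Then $K_{\rm s}=\omega^2+2\omega\delta_{\rm s}+\kappa_{\rm s}\epsilon-\epsilon^2$ and $C_{\rm s}=2\Omega\omega|k_{\rm s}|^2I_{\rm s}/\rho^2$. Inserting Eq.~(\ref{eq:limits}) and comparing coefficients, the characteristic polynomial factorizes as
\begin{align}
(s^2+\Omega^2)\,d_{\rm s}(s)-C_{\rm s}&=\big[(s+\epsilon)^2+\omega^2\big]\big[s^2+(\kappa_{\rm s}-2\epsilon)s+K'\big],\nonumber\\
K'&=\Omega^2+\frac{\kappa_{\rm s}-2\epsilon}{2\epsilon}\,(\Omega^2-\omega^2-\epsilon^2).\label{eq:strong}
\end{align}
Our choice of $\omega$ gives $K'>0$, so both factors are stable. The full time-dependent system is therefore stable, and Eq.~(\ref{eq:exact}) holds.

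To make $S$ small, impose $\rho^2=\Omega N/2\omega$ only far out in the tails, and take $\rho$ small elsewhere. Then $\int\rho^2dt$ is as small as desired.

If a protocol is run only for $|t|<t_0$, Eq.~(\ref{eq:dO}) adds the error $\Op(-t_0)-\Op(t_0)$. For bounded initial second moments, its rms value is $O(e^{-\epsilon t_0})$. The prefactor depends on the protocol and the linewidths.

\subsection{Explicit pulses and sharpness of Eq.~(\ref{eq:threshold})}

The packets in Eq.~(\ref{eq:example}) have $\epsilon'=2\epsilon$ and rms duration $(\pi^2/12-1/4)^{1/2}/\epsilon$. For them,
\begin{equation}
N=\frac{1-T^2}{2}\Big[1-\frac{\epsilon}{\kappa_1}(1-T)-\frac{\epsilon}{\kappa_2}(1+T)\Big],
\end{equation}
which is positive when $2\epsilon<\kappa_{\min}$. Take $\rho^2=\Omega N/2\omega$ at all times, and $\delta_j=\beta\kappa_j/2$ with $\beta=2R/[\epsilon(1-T^2)]$. Then
\begin{equation}
S=\frac{D\Omega}{\omega}\Big(\frac1\epsilon-\frac1{\kappa_1}-\frac1{\kappa_2}\Big).
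\end{equation}
In the tails, $\omega\beta\to(1-2\epsilon/\kappa_{\rm s})(\Omega^2-\omega^2+\epsilon^2)/2\epsilon$, and Eq.~(\ref{eq:weak}) becomes $K_{\rm w}=\omega^2-4\epsilon^2+\kappa_{\rm w}(\omega\beta-2\epsilon)$.

First let $\epsilon=\Omega/4$, $\omega=2\Omega/3$ and $\kappa_j\ge\Omega$. The limits then obey $\omega\beta\ge89\Omega/144>2\epsilon$, and also $\omega>2\epsilon$, so $K_{\rm w}>0$. Since $\omega^2+\epsilon^2<\Omega^2$, we have $K'>0$ as well. The drives are stable and $S<6D/\Omega$. As $\kappa_j/\Omega\to\infty$,
\begin{equation}
\beta\to\frac53+\frac{3}{16}(2T^2-1)\le\frac{89}{48},\qquad
\frac{|\lambda_j|}{\kappa_j}\to\frac{\sqrt{1+\beta^2}}{2},\qquad
\frac{|G_j|^2}{\Omega\kappa_j}\to\frac{1+\beta^2}{12}(1-\sigma_jT).
\end{equation}
These give the bounds quoted in the main text.

Next fix any $\kappa_j$, set $\omega=\Omega$, and let $\epsilon\to0$. Then $\ddot\rho/\rho=O(\epsilon^2)$, $\beta=O(\epsilon)$ and $\dot I_j/I_j=O(\epsilon)$, all uniformly in time. Hence $|\lambda_j|=|k_j|\to\kappa_j/2$ uniformly. Both $K_{\rm w}$ and $K'$ tend to $\Omega^2$, so the drives are stable for small $\epsilon$. Any bounds $\Lambda_j>\kappa_j/2$ therefore allow exact conversion.

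\subsection{Derivation of the cooling bound, Eq.~(\ref{eq:coolbound})}

We drop the cavity index. For the pulse (\ref{eq:coolpulse}), $\dot y=-\Omega y(1-y)$, and
\begin{equation}
N=(1-y)\Big(1-\frac{\Omega y}{\kappa}\Big),\qquad
\dot\theta=\Omega\,\frac{1-\Omega y/\kappa}{1+y},\qquad\delta=\frac{R}{I}.
\end{equation}
At early times the system tends to the strong-cavity limit above, with $\epsilon=\Omega/2$ and $\omega=\Omega(1-\Omega/\kappa)/2$. It is stable by Eq.~(\ref{eq:strong}). The initial state is thus forgotten, and the second moments at $t=0$ are bounded uniformly for $D\le\Omega$.

At late times, $R=\Omega(1+\Omega/\kappa)y+O(y^2)$ and $I=\Omega y/\kappa+O(y^2)$, so $\delta\to\kappa+\Omega$. The coupling is $O(e^{-\Omega t/2})$, and the other drives in the frame (\ref{eq:frame}) converge exponentially. The limit consists of a free oscillator and a cavity with $K=3\kappa\Omega/2+11\Omega^2/4>0$. This limiting system has a bounded propagator, and its rms amplitudes grow at most as $\sqrt{1+Dt}$. The difference between the true and limiting dynamical matrices is integrable in time. By Gronwall's inequality, the true rms amplitudes are therefore also $O(\sqrt{1+Dt})$.

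Equation~(\ref{eq:O}) gives $\Op=-ie^{i\theta}\hat b$, up to system operators with coefficients $O(e^{-\Omega t/2})$. Equation~(\ref{eq:dO}) gives $\Op(t)=\int_{-\infty}^t(u\Ain+\mu\xi)\,dt'$. For a vacuum input and $t\ge0$,
\begin{equation}
\langle\Op^\dag\Op\rangle=D\int_{-\infty}^t(1-y^2)\,dt'
=\frac{D}{\Omega}\big[\ln(1+e^{\Omega t})+1-y\big]\le D\Big(t+\frac2\Omega\Big).
\end{equation}
The triangle inequality now yields Eq.~(\ref{eq:coolbound}).

\subsection{Internal loss and mechanical damping}

Let $\hat E_j^{\rm in}$ be the waveguide input and $\hat L_j$ the vacuum input of the loss port. The field in Eq.~(\ref{eq:LE}) is $\Ain_j=\sqrt{\eta_j}\hat E^{\rm in}_j+\sqrt{1-\eta_j}\hat L_j$. The orthogonal field $\hat B_j=\sqrt{1-\eta_j}\hat E_j^{\rm in}-\sqrt{\eta_j}\hat L_j$ does not enter the cavity. The waveguide output is $\hat E_2^{\rm out}=\sqrt{\eta_2}\Aout_2-\sqrt{1-\eta_2}\hat B_2$, so Eq.~(\ref{eq:exact}) gives
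\begin{equation}
\int v\hat E_2^{\rm out}dt=\sqrt{\eta_1\eta_2}\int u\hat E_1^{\rm in}dt
+\int\Big[\sqrt{\eta_2(1-\eta_1)}\,u\hat L_1-\sqrt{1-\eta_2}\,v\hat B_2\Big]dt
+\sqrt{\eta_2}\int\mu\xi\,dt .
\end{equation}
The middle term is $\sqrt{1-\eta_1\eta_2}$ times the annihilation operator of a vacuum mode. This is the pure-loss channel stated in the main text.

Finally, suppose the oscillator has a damping term $-\gamma\hat b/2$, as in Ref.~\cite{LC}. Then $\partial_t$ acting on $\mu$ is replaced by $\partial_t-\gamma/2$ in Eqs.~(\ref{eq:O}) and (\ref{eq:cc}). Take an undamped solution for the linewidths $\kappa_1-\gamma$ and $\kappa_2+\gamma$, and multiply $\alpha_j$ and $\mu$ by $e^{\gamma t/2}$. The result solves the damped equations for the linewidths $\kappa_1,\kappa_2$ with the same drives. For small $\gamma$ the packets still decay and the drives remain stable. The output mode then contains only the signal and the mechanical bath, so the electromagnetic noise still cancels exactly.

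\end{document}
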